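\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Kh}{\widetilde{\operatorname{Kh}}}
\newcommand{\HFK}{\widehat{\operatorname{HFK}}}
\newcommand{\HFL}{\widehat{\operatorname{HFL}}}
\newcommand{\HFT}{\operatorname{HFT}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Which knots have small Khovanov homology?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We list the knots with tangle unknotting number one whose reduced Khovanov homology has rank at most eleven. There are twenty-six, up to mirror image. More generally, we describe every knot of rank less than $12q$ that is unknotted by a rational tangle replacement of distance $q$.
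\end{abstract}

\maketitle

\section{Introduction}

How much does the rank of Khovanov homology know about a knot? Hedden and Watson \cite{HW} proved that rank one characterizes the unknot among knots with tangle unknotting number one. Kronheimer and Mrowka \cite{KM} removed the hypothesis, and Baldwin and Sivek \cite{BS1} showed that rank three characterizes the trefoils. The detection theorems we know beyond this point, for $4_1$ \cite{BDLLS}, $5_1$ \cite{BHS} and $5_2$ \cite{BS2}, use the gradings as well. We show that in the class of Hedden and Watson the rank alone gives a classification reaching much further.

\begin{theorem}\label{thm:list}
A knot $K$ has tangle unknotting number one and $\rk\Kh(K)\le 11$ if and only if $K$ or its mirror appears in the following table.
\[
\begin{array}{c|l}
\text{rank}&\text{knots}\\ \hline
1&\text{the unknot}\\
3&3_1\\
5&4_1,\ 5_1,\ 8_{19}\\
7&5_2,\ 7_1,\ 10_{124}\\
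9&6_1,\ 8_{20},\ 9_1,\ 9_{42},\ 10_{140},\ P(-2,3,7),\ P(-3,4,5),\ T_{3,7}\\
11&6_2,\ 7_2,\ 10_{125},\ 10_{132},\ 10_{139},\ P(-2,3,9),\ P(-3,4,7),\\
&M(\frac15,\frac25,-\frac12),\ T_{2,11},\ T_{3,8}
\end{array}
\]
\end{theorem}

The letters $P$, $M$ and $T$ denote pretzel, Montesinos and torus knots, and all Khovanov and Floer groups have $\bZ_2$ coefficients. Tangle unknotting number one means that $K$ arises from the unknot by replacing one rational tangle with another. The replacement lifts to the two-fold branched cover as a surgery $\Sigma_K\cong S^3_{p/q}(K')$ on a strongly invertible knot $K'$. We call $q\ge1$ its \emph{distance}. Theorem \ref{thm:list} is a consequence of the next result.

\begin{theorem}\label{thm:main}
Suppose that $K$ is obtained from the unknot by a replacement of distance $q$, and that $\rk\Kh(K)<12q$. Then $K'$ or its mirror is the unknot, $T_{2,3}$, the figure-eight knot, $T_{2,5}$ or $T_{3,4}$.
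\end{theorem}

The constant is optimal: for every $q$ there is an example of rank $12q+1$ with $K'=T_{2,7}$. A crossing change has distance two, so Theorem \ref{thm:main} describes all unknotting number one knots of rank at most $23$. It also raises the bound $4n+1$ of \cite[Section 4]{HW}, for satellites with $K'=C\#C^r$ and $q=n$, to $12n+1$.

The hypothesis in Theorem \ref{thm:list} is needed from rank nine onward, as $9_{46}$ shows. We have not been able to decide whether it can be dropped up to rank seven, nor to extend the table to rank thirteen.

The proof studies the two-component closures of the quotient tangle of $K'$. The multicurve invariants of \cite{KWZ,Z1,Z2} constrain their link Floer homology, much as in \cite{LMZ,KLMWZ}. The Batson--Seed inequality shows that one component is unknotted, as in \cite{XZ}. In all but one family of cases, some closure is then a connected sum or a $3$-braid with its axis. We exclude that family by counting fixed points of a braid. The relation between knot Floer homology and fixed points originates in \cite{BHS,Ni1,GS}, and the cabling construction by which we apply it to braids also appears in recent work of Baldwin and Sivek \cite{BS3}.

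\section{Tangles and their closures}

Fix a knot $K'$ with a strong inversion, and let $\tau$ be the quotient tangle of its exterior. Frame $\tau$ so that the rational closure $\tau(p/q)$ has two-fold branched cover $S^3_{p/q}(K')$. Then $\tau(\infty)$ is the unknot, and the knots with tangle unknotting number one are the closures $\tau(p/q)$ with $p$ odd \cite{HW}. For even $n$ the link $\tau(n)$ has two components $J_1$ and $J_2$, whose knot types do not depend on $n$.

\begin{lemma}\label{lem:kh}
There are integers $\kappa\ge0$ and $k$ such that $\rk\Kh(\tau(p/q))\ge\kappa q$ for all $p/q$, and
\begin{equation}\label{eq:kh}
\rk\Kh(\tau(p/q))=\kappa q+|p-kq|\qquad\text{for }p/q\ne k.
\end{equation}
If $\kappa\le11$, then $J_1$ or $J_2$ is unknotted.
\end{lemma}

\begin{proof}
Each component of the Khovanov multicurve of $\tau$ has a slope and a length. To the rank of a closure of any other slope it contributes its length times the distance between the two slopes \cite{KWZ}; see \cite[Section 2]{KLMWZ}. Since $\tau(\infty)$ has rank one, exactly one component has finite slope, this slope is an integer $k$, and the length is one. Let $\kappa$ be the total length of the other components. This gives the first sentence.

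If $\kappa\le 11$, choose an even $n$ with $0<|n-k|\le2$. By \cite{BaSe},
\[2\rk\Kh(J_1)\rk\Kh(J_2)\le\rk\Kh(\tau(n))\le13.\]
A non-trivial knot has rank at least three \cite{KM}, so $J_1$ or $J_2$ is trivial.
\end{proof}

The number $\kappa$ is the dimension of Watson's invariant $\varkappa$ \cite{W}. The following values are computed in \cite{KWZs}.
\begin{equation}\label{eq:values}
\begin{array}{c|cccccc}
K'&\text{unknot}&T_{2,3}&4_1&T_{2,5}&T_{3,4}&T_{2,7}\\ \hline
(\kappa,k)&(0,0)&(4,4)&(8,0)&(8,8)&(8,8)&(12,12)
\end{array}
\end{equation}

We need a graded analogue of \eqref{eq:kh} in link Floer homology. Orient the links $\tau(n)$, $n$ even, so that the two strands of the twist region are parallel. Let $x$ and $y$ be the meridians of $J_1$ and $J_2$, and put
\[z=(xy)^{1/2},\qquad [j]=\frac{z^j-z^{-j}}{z-z^{-1}},\qquad \Box=(x^{1/2}+x^{-1/2})(y^{1/2}+y^{-1/2}).\]
A bar inverts both $x$ and $y$. Poincar\'e polynomials record only the two Alexander gradings, and $\nabla$ is the Conway-normalized two-variable Alexander polynomial. For example, $T_{2,2j}$ with $j>0$ has Poincar\'e polynomial $\Box\,[j]$ and $\nabla=[j]$.

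\begin{lemma}\label{lem:hfl}
There are an even integer $k'$, signs $\epsilon_1,\dots,\epsilon_N$, and monomials $u_i=zx^{a_i}y^{b_i}$ with $a_i,b_i\in\bZ$, for which the following hold. Let $L_j$ be $\tau(k')$ with $j$ right-handed full twists added to the twist region.
\begin{enumerate}
\item[(a)] For odd $p$, $\rk\HFK(\tau(p/q))=4Nq+|p-k'q|$.
\item[(b)] For $j\ne0$, the Poincar\'e polynomial of $\HFL(L_j)$ is
\[\Box\Big(\big[|j|\big]+\sum_i(z^ju_i+z^{-j}u_i^{-1})\Big).\]
\item[(c)] For all $j$, $\nabla_{L_j}=[j]+\sum_i\epsilon_i(z^ju_i+z^{-j}u_i^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Zibrowius's multicurve $\HFT(\tau)$ in the four-punctured sphere \cite{Z1,Z2}; see also \cite[Section 3]{LMZ}. It has the following properties.
\begin{itemize}
\item Its Lagrangian Floer homology with the simple closed curve of slope $p/q$ is $\HFL(\tau(p/q))$ when $p$ is even, and two copies of $\HFK(\tau(p/q))$ when $p$ is odd.
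\item The Alexander grading amounts to a lift of each curve to the cover whose deck group is the first homology of the tangle exterior.
\item Each component is rational or special. A rational component is a simple closed curve with a local system. A special component of length $\ell$ lies near an arc joining two punctures, and runs $\ell$ times around this arc in one direction and then $\ell$ times in the other.
\end{itemize}
A rational component lifts to the cover, so it encloses the two ends of one strand. Its slope therefore has even numerator, and in particular is finite. Pairing with the curve of slope $\infty$ must give rank two. Hence $\HFT(\tau)$ consists of one rational curve, with even integer slope $k'$ and one-dimensional local system, together with special curves of slope $\infty$.

Cut the sphere into an annulus of slope $\infty$ and two twice-punctured disks $D$ and $D'$ containing the special curves. The core of the annulus has class $xy$. The curve $c_j$ that closes $\tau$ to $L_j$ is a push-off of the rational component, Dehn twisted $j$ times in the annulus.

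A special curve of length $\ell$ meets $c_j$ in $4\ell$ points. Consecutive points cobound a once-punctured bigon, so their Maslov gradings have opposite parity. Their Alexander gradings change by $x,y,\dots,x,y$ for $2\ell$ steps, and then by $x^{-1},y^{-1},\dots,x^{-1},y^{-1}$. So the contribution of this curve is a monomial times $\Box\,[\ell]$.

These intersection points do not depend on $j$, but twisting shifts the gradings in $D'$ by $(xy)^j$ relative to those in $D$ (after naming the disks suitably). The rational component meets $c_j$ in $4|j|$ points of the annulus, which give a shifted copy of $\HFL(T_{2,2j})$. They form four progressions $\pm((xy)^j-1)/(xy-1)$, multiplied by four monomials that do not depend on $j$. Thus, up to a monomial, the Poincar\'e polynomial of $L_j$ is $\Box\,p_j$, where
\[p_j=\big[|j|\big]+z^{-j}F+z^jF'\]
and $F$, $F'$ are fixed sums of $f$ and $f'$ monomials of the form $zx^ay^b$.

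By the symmetry of $\HFL$, the exponents of $p_j$ are symmetric about their centre of mass. If $v$ is the exponent vector of $z$, this centre is
\[\frac{(f'-f)jv+w}{|j|+f+f'}\]
for a constant vector $w$. A centre of symmetry lies in a fixed lattice, so for $j\to\pm\infty$ it eventually equals its limit $\pm(f'-f)v$. This gives $w=\pm(f'-f)(f+f')v$ for both signs. Hence $f=f'$ and $w=0$. Comparing the two ends of $p_j$ for large $j$ now gives $F=\overline{F'}$, which proves (b) with $N=f$. The special curves have total length $2N$, and counting intersections proves (a).

Finally, $\nabla_{L_{j+1}}+\nabla_{L_{j-1}}=(z+z^{-1})\nabla_{L_j}$ \cite{C}. Therefore
\[(z-z^{-1})\nabla_{L_j}=z^j\Theta-z^{-j}\overline\Theta\]
for a fixed Laurent polynomial $\Theta$. The Euler characteristic of $\HFL(L_j)$ for one large $j$ shows that $\pm\Theta=1+(z-z^{-1})\sum\epsilon_iu_i$ for some signs $\epsilon_i$. The overall sign is positive, because $\nabla_{L_j}(1,1)$ is the linking number, which increases with $j$. This proves (c).
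\end{proof}

We record some consequences. Nahm's spectral sequence \cite{N} gives $\rk\HFK\le\rk\Kh$ for knots. Applying this to $\tau(n)$ for odd $n\to\pm\infty$ yields
\begin{equation}\label{eq:N}
4N+|k-k'|\le\kappa.
\end{equation}
If $N=0$, then $\tau(k'+1)$ has knot Floer homology of rank one and is trivial, so $K'$ is trivial by \cite{GL2}.

Put $E=\sum\epsilon_i$. The linking number of $L_j$ is $j+2E$, and the Torres conditions applied to (c) read
\begin{equation}\label{eq:torres}
\begin{aligned}
x^E\Delta_{J_1}(x)&=1+(x-1)\textstyle\sum\epsilon_ix^{a_i},\\
y^E\Delta_{J_2}(y)&=1+(y-1)\textstyle\sum\epsilon_iy^{b_i}.
\end{aligned}
\end{equation}
We have $L_j=\tau(k'+2\eta j)$, where $\eta=\pm1$ depends only on orientation conventions. The determinant of $L_j$ is both $|k'+2\eta j|$ and $2|\nabla_{L_j}(-1,-1)|$, for every $j$. Hence
\begin{equation}\label{eq:slope}
\eta k'=4\textstyle\sum\epsilon_i(-1)^{a_i+b_i}.
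\end{equation}
Mirroring $K'$ replaces $L_j$ by the mirror of $L_{-j}$. It therefore replaces $(\epsilon_i,a_i,b_i)$ by $(-\epsilon_i,-1-a_i,-1-b_i)$.

\section{Closed braids and their axes}

Let $L=A\cup B$, where the knot $B$ is the closure of an $m$-braid $\beta$ with axis $A$, and $\lk(A,B)=m$. Let $x$ and $y$ be the meridians of $A$ and $B$. If $R$ is the reduced Burau matrix of $\beta$ and $e$ is its exponent sum, then \cite{Mo}
\begin{equation}\label{eq:burau}
\nabla_L=x^{-(m-1)/2}y^{-e/2}\det(I-xR(y)).
\end{equation}

\begin{lemma}\label{lem:three}
Suppose $m=3$ and $\nabla_L=xy^d+f(y)+x^{-1}y^{-d}$.
\begin{itemize}
\item If $|f(-1)|=1$, then $\beta$ is conjugate to $(\sigma_1\sigma_2)^d$, and $f=1$.
\item If $|f(-1)|=3$, then $3\mid d$, $\beta$ is conjugate to $(\sigma_1\sigma_2)^d\sigma_1\sigma_2^{-1}$, and $f=y-1+y^{-1}$.
\item If $|f(-1)|=5$ and $d=1$, then $\beta$ is conjugate to $\sigma_1^3\sigma_2^{-1}$.
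\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:burau}, $e=2d$ and $f=-y^{-d}\tr R$. So $|f(-1)|$ is the absolute trace of the image of $\beta$ in $PSL_2(\bZ)$, the quotient of $B_3$ by its centre $\langle(\sigma_1\sigma_2)^3\rangle$. The conjugacy classes of absolute trace $1$, $3$ and $5$ are those of $(\sigma_1\sigma_2)^{\pm1}$, of $\sigma_1\sigma_2^{-1}$, and of $(\sigma_1^3\sigma_2^{-1})^{\pm1}$, respectively. The exponent sum determines both the sign and the central factor.
\end{proof}

\begin{proposition}\label{prp:braid}
Let $m$ be an odd prime. Suppose that the Poincar\'e polynomial of $\HFL(L)$ and the polynomial $\nabla_L$ each agree with those of $T_{2,2m}$ in their two highest powers of $x$. Then $L=T_{2,2m}$.
\end{proposition}

\begin{proof}
By \eqref{eq:burau} and symmetry, $e=m-1$ and $\tr R=-y$. Since $m$ is prime and $\beta$ permutes the punctures transitively, $\beta$ is irreducible. If it is periodic, it is conjugate to a power of $\sigma_1\cdots\sigma_{m-1}$. The value of $e$ makes this the first power, and $L=T_{2,2m}$. So assume that $\beta$ is pseudo-Anosov. We first bound its number of fixed points, and then derive a contradiction.

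\smallskip
\emph{Changing sutures.} The exterior $X$ of $L$ fibres with fibre $F$ an $m$-punctured disk. The \emph{degree} of a curve is its intersection number with $F$, that is, its $x$-grading. Keep two meridional sutures on $\partial\nu(A)$. Write $S(s)$ for the sutured Floer homology of $X$ when the other boundary torus carries two sutures of slope $s$. We grade it additively by $H_1(X)$, centred by the conjugation symmetry. Two standard facts will be used.
\begin{itemize}
\item If $s,t$ is a basis for the homology of the torus, then for each choice of sign the groups
\[S(s+t)_h,\qquad S(s)_{h\pm t/2},\qquad S(t)_{h\mp s/2}\]
lie in a bypass exact triangle. See \cite[Section 6]{EVZ}, and \cite{LY} for the grading shifts.
\item If $\deg s>0$, the top $x$-grading of $S(s)$ is $\frac12(1-\chi(F)+\deg s)$, and the rank there is one. This holds because decomposing along the fibre gives a product \cite{J}.
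\end{itemize}
Let $\mu$ and $\gamma$ be a meridian and a longitude of $B$, of degrees $0$ and $m$. Then $S(\mu)=\HFL(L)$ has top grading $m/2$, and $S(\gamma)$ has top grading $m$. Let $W$ be the part of $S(\gamma)$ in the next-to-top grading $m-1$.

Take $s=\gamma$, $t=\mu$, and $h$ of degree $m-1$. The group $S(\mu)_{h+\gamma/2}$ vanishes, so one triangle identifies $S(\gamma+\mu)_h$ with $S(\gamma)_{h-\mu/2}$. The other triangle then exhibits the next-to-top part of $\HFL(L)$ as the homology of the cone of an endomorphism of $W$ of $y$-degree $\pm1$. A Jordan block of size $r$ contributes two generators whose $y$-gradings differ by $r$. By hypothesis the ranks are $1,2,1$ in three consecutive $y$-gradings. So there are two blocks, both of size one, and $\dim W=2$.

\smallskip
\emph{A fibred knot.} Glue a solid torus $V$ to $X$ along an annulus whose core is $\gamma$ in $\partial X$ and is an $(m,1)$-curve in $\partial V$. The result $X'$ is fibred. Its fibre is $F$ with a meridian disk of $V$ attached along $m$ arcs, one on each inner boundary circle, and the monodromy rotates this disk by $1/m$ of a turn. Write $S'(s)$ for the sutured groups of $X'$. The two facts above apply to them too.

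The gluing annulus is a product annulus for the sutures of slope $\gamma$. Hence $S'(\gamma)$ is the tensor product of $S(\gamma)$ with the sutured Floer homology of $V$ \cite{J}; this is the K\"unneth formula for a connected sum with the core of a lens space. The second factor has rank one in each of $m$ consecutive gradings. So $S'(\gamma)$ has next-to-top rank $2+1=3$.

The fibre meets the new boundary torus in a single curve. The monodromy shifts the $m$ points where this curve meets $\gamma$ by one step. Consequently there is a slope $s$ of degree one at distance one from $\gamma$. One of the triangles for $s$ and $t=\gamma-s$ relates the next-to-top parts of $S'(\gamma)$ and $S'(s)$ to the top part of $S'(t)$. Thus $S'(s)$ has next-to-top rank at most $4$.

Filling $X'$ along $s$ and the meridian of $A$ gives a fibred two-component link with Floer homology $S'(s)$. Join the two boundary circles of its page by a band, and extend the monodromy by the identity. The new binding is the knotification of the link, a fibred knot with the same Alexander-graded Floer homology.

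Ni's theorem \cite{Ni1} says that if a fibred knot in a closed oriented three-manifold has next-to-top rank $r$, then its monodromy is freely isotopic to a map with at most $r-1$ fixed points. So our monodromy has at most three essential fixed point classes. Its Nielsen--Thurston form contains a fixed pair of pants around the band, the centre of the rotated disk, and the interior fixed points of the pseudo-Anosov representative of $\beta$. All of these give distinct essential classes \cite{JG}. Therefore $\beta$ has at most one interior fixed point.

\smallskip
\emph{A second fixed point.} The indices of the fixed point classes of $\beta$ on the disk sum to $1$. An interior fixed point has index at most $1$, and fixed points on the boundary would form a class of negative index. So there is exactly one fixed point $P$. It is interior and has index $1$, which means that its prongs are rotated.

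The polynomial $-\tr R$ is the sum over the fixed point classes of the index times $y$ to the linking number with $B$ \cite{Mat}. Since $-\tr R=y$, the orbit of $P$ links $B$ once. Blow up $P$. We obtain a fixed-point-free homeomorphism of a closed annulus, in which the punctures form an orbit of period $m$ and rotation number $1/m$.

This orbit does not have the braid type of a rigid rotation, because $\beta$ is pseudo-Anosov. Boyland's theorem \cite{B} says that the rotation set then contains the Farey interval $[0,\frac1{m-1}]$ of $1/m$, and that the rotation number $0$ is realized by a fixed point. This is a contradiction.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

If $\rk\Kh(K)<12q$, then $\kappa\le11$ by Lemma \ref{lem:kh}. So it suffices to prove the following statement about Watson's invariant.

\begin{proposition}
If $\kappa\le11$, then up to mirror image $K'$ is the unknot, $T_{2,3}$, $4_1$, $T_{2,5}$ or $T_{3,4}$.
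\end{proposition}

\begin{proof}
By Lemma \ref{lem:kh} we may take $J_1$ to be unknotted. By \eqref{eq:N} we have $N\le2$, and we may assume $N\ge1$, since otherwise $K'$ is trivial. After mirroring, $E\ge0$. The first equation of \eqref{eq:torres}, with $\Delta_{J_1}=1$, leaves three possibilities:
\begin{itemize}
\item $N=1$, $\epsilon_1=1$ and $a_1=0$;
\item $N=2$, $\epsilon_1=\epsilon_2=1$ and $(a_1,a_2)=(0,1)$;
\item $N=2$, $(\epsilon_1,\epsilon_2)=(1,-1)$ and $a_1=a_2=a$.
\end{itemize}
In the last of these we may mirror again to arrange $a\ge0$.

We will use Martin's criterion \cite{Mar}: in a two-component link with non-zero linking number, an unknotted component is a braid axis for the other if $\HFL$ has rank two in its top Alexander grading.

\smallskip
\emph{Case 1: every $a_i$ is zero.} By Lemma \ref{lem:hfl}(b), $\HFL(L_{-1})$ is supported in $x$-gradings $\pm\frac12$. The linking number is $\pm1$. Since $\HFL$ detects the Thurston norm \cite{OS1}, $J_1$ is a meridian of $J_2$. So $L_{-1}$ is the connected sum of $J_2$ with a Hopf link, and $\rk\HFK(J_2)=2N+1\in\{3,5\}$.

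Thus $K'$ has the reducible surgery $\Sigma_{J_2}\#\mathbb{RP}^3$. The cabling conjecture holds for strongly invertible knots \cite{EM}. Hence $K'$ is a cable of a knot $C$, with winding number $r\ge2$ and cabling slope $rs$, and the surgery is $L(r,s)\#S^3_{s/r}(C)$ up to the orientation of the lens space.

Suppose that $C$ is non-trivial. Then $S^3_{s/r}(C)$ is irreducible \cite{GL1} and is not $\mathbb{RP}^3$ \cite{KMOS}, so $r=2$. We may assume that the strong inversion preserves the companion torus and the cabling annulus. It restricts to a strong inversion of $C$, with quotient tangle $\tau_C$. The capped-off annulus descends to a sphere exhibiting the knot $\tau_C(s/2)$ as a connected summand of $L_{-1}$, and hence of $J_2$. The number $N$ for $\tau_C$ is positive, so Lemma \ref{lem:hfl}(a) gives $\rk\HFK(J_2)\ge9$. This is a contradiction.

Therefore $C$ is trivial, and $K'$ is a torus knot $T_{2,n}$ with $|n|=\det J_2\le5$.

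\smallskip
\emph{Case 2: $E=2$.} By Lemma \ref{lem:hfl} and Martin's criterion, $L_{-1}$ is a closed $3$-braid with its axis. It has $\rk\HFL=20$ and
\[\nabla=xy^{b_2}+(y^{b_1}-1+y^{-b_1})+x^{-1}y^{-b_2}.\]
The middle term takes the value $1$ or $-3$ at $y=-1$. By Lemma \ref{lem:three}, either $b_1=0$, or $b_1=\pm1$ and $3\mid b_2$. By \eqref{eq:torres}, the polynomial $1+(y-1)(y^{b_1}+y^{b_2})$ is symmetric about $y^2$. Comparing its negative terms leaves
\[(b_1,b_2)=(0,1),\ (0,2),\ (1,0)\ \text{or}\ (1,3).\]
\begin{itemize}
\item For $(0,1)$ the link is $T_{2,6}$. This has $\rk\HFL=12$, a contradiction.
\item For $(0,2)$ the braid is $(\sigma_1\sigma_2)^2$, and $L_{-1}$ is the link of the $E_7$ singularity. Its branched cover is spherical with first homology of order two. So $K'$ has an L-space surgery of slope $\pm2$. It then has genus at most one \cite{OS2}, and is trivial or a trefoil \cite{G}.
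\item For $(1,0)$ the braid is $\sigma_1\sigma_2^{-1}$, and $L_{-1}$ is the two-bridge link with branched cover $L(10,3)$. This is not surgery on a knot, by its linking form: $\pm3$ is not a square modulo $10$.
\item For $(1,3)$ we have $k'=0$ by \eqref{eq:slope}. The closure $L_{-1}=\tau(-2\eta)$ is the closure of $(\sigma_1\sigma_2)^3\sigma_1\sigma_2^{-1}$ with its axis. Call this \emph{outcome I}.
\end{itemize}

\smallskip
\emph{Case 3: $E=0$ and $a=1$.} Now the mirror of $L_{-3}$ is a closed $3$-braid with its axis. It has $\rk\HFL=28$ and $\nabla=xy+f(y)+x^{-1}y^{-1}$, where
\[f=1-y^{b_1-1}-y^{1-b_1}+y^{b_2-1}+y^{1-b_2}.\]
So $f(-1)\in\{1,-3,5\}$. By Lemma \ref{lem:three}, the value $-3$ is impossible, and the value $1$ gives $T_{2,6}$, which has the wrong rank. Hence $f(-1)=5$, so $b_1$ is even and $b_2$ is odd. By \eqref{eq:slope}, $k'=-8\eta$. The closure $L_{-3}=\tau(-14\eta)$ is the mirror of the closure of $\sigma_1^3\sigma_2^{-1}$ with its axis. Call this \emph{outcome II}.

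\smallskip
\emph{Case 4: $E=0$ and $a\ge2$.} Let $m$ be a large prime. In parts (b) and (c) of Lemma \ref{lem:hfl} with $j=-m$, the terms involving $u_1$ and $u_2$ lie at least two steps inside the extreme powers of $x$. So the mirror of $L_{-m}$ is a closed $m$-braid with its axis, and satisfies the hypotheses of Proposition \ref{prp:braid}. It is therefore $T_{2,2m}$. But its link Floer homology has rank $4m+16$ rather than $4m$, so this case does not occur.

\smallskip
It remains to identify $K'$ in the two outcomes. Each outcome specifies a slope and a link, and hence the oriented manifold obtained by that surgery on $K'$.

The argument so far applies to $4_1$ and to $T_{3,4}$, since both have $\kappa=8$. Neither is the unknot, $T_{2,\pm3}$ or $T_{2,\pm5}$. So each falls, after mirroring, into outcome I or II. There $N=2$, and \eqref{eq:N} gives $k'=k$. By \eqref{eq:values}, the figure-eight knot has outcome I and $T_{3,4}$ has outcome II.

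Consequently, in outcome I there is an orientation-preserving homeomorphism $S^3_{-2\eta}(K')\cong S^3_{-2\eta}(4_1)$. Every slope is characterizing for the figure-eight knot \cite{OS3}, so $K'=4_1$. In outcome II we obtain, up to mirroring $K'$, an orientation-preserving homeomorphism $S^3_{14}(K')\cong S^3_{14}(T_{3,4})$. The slope $14$ is characterizing for $T_{3,4}$ \cite{Ni2}, so $K'=T_{3,4}$.
\end{proof}

For $K'=T_{2,7}$, equations \eqref{eq:kh} and \eqref{eq:values} show that $\tau(12+\frac1q)$ has rank $12q+1$. This proves that Theorem \ref{thm:main} is sharp.

\section{Knots of rank at most eleven}

We now prove Theorem \ref{thm:list}. By Theorem \ref{thm:main} and \eqref{eq:kh}, the knots in question are, up to mirror image, exactly the closures $\tau(p/q)$ with $p$ odd and
\[\kappa q+|p-kq|\le11\]
for the first five knots of \eqref{eq:values}.

If $K'$ is trivial, these are the two-bridge knots of determinant at most $11$. They are the unknot, $3_1$, $4_1$, $5_1$, $5_2$, $7_1$, $6_1$, $9_1$, $6_2$, $7_2$ and $T_{2,11}$.

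A torus knot $T_{r,s}$ has a unique strong inversion, and its quotient tangle is a sum of two rational tangles. Up to mirror image,
\[\tau(p/q)=M\Big(\frac cr,\frac ds,\frac q{p-rsq}\Big),\qquad\text{where }\frac cr+\frac ds=\frac1{rs}.\]
This is a two-bridge knot when $|p-rsq|=1$. The other slopes allowed by the inequality give the following knots.
\[
\begin{array}{c|l|l|l|l}
K'&\text{rank }5&\text{rank }7&\text{rank }9&\text{rank }11\\ \hline
T_{2,3}&3\colon 8_{19}&1\colon 10_{124}&-1\colon P(-2,3,7)&-3\colon P(-2,3,9)\\
&&&9,\frac92\colon 8_{20}&11\colon 10_{125}\\
&&&\frac72\colon 9_{42}&\frac52\colon 10_{132}\\ \hline
T_{2,5}&&&7\colon 9_{42}&5\colon M(\frac15,\frac25,-\frac12)\\ \hline
T_{3,4}&&&9\colon 10_{140}&5\colon P(-3,4,7)\\
&&&7\colon P(-3,4,5)&
\end{array}
\]

For the figure-eight knot the slopes are $\pm1$, of rank $9$, and $\pm3$, of rank $11$. Up to orientation these surgeries are the Brieskorn manifolds $\Sigma(2,3,7)$ and $\Sigma(2,3,8)$. By the orbifold theorem, a knot with such a branched cover is a Montesinos knot or a torus knot (see \cite{D}). So each $\tau(\pm1)$ is $P(-2,3,7)$ or $T_{3,7}$, and each $\tau(\pm3)$ is $10_{139}$ or $T_{3,8}$.

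All four knots occur. Indeed, outcome I has $u_1=t^2$ and $u_2=t^5$ when $x=y=t$. By the skein relation, the knot between $L_j$ and $L_{j+1}$ has Alexander polynomial $\nabla_{L_{j+1}}(t,t)-\nabla_{L_j}(t,t)$. For $j=-2,-1,0,1$ the top degrees are $4,5,6,7$, so the four closures are distinct. This completes the proof of Theorem \ref{thm:list}. \qed

Every knot in the table has a Seifert fibred branched cover. This fails at the next rank: the closures $\tau(\pm5)$ for the figure-eight knot have rank $13$, and their branched covers are hyperbolic.

\end{document}
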